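# Zeros of Wronskian Hermite polynomials: Veselov's conjecture for almost all Wronskians of each order, and a sharp enclosing rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veselov conjectured that every nonzero zero of a Wronskian of Hermite polynomials is simple. We prove this for almost all Wronskians of any order r, even when r grows almost as fast as the 2/3 power of the largest degree. We also prove it for all Wronskians of order three, and we show that a nonzero zero never has multiplicity greater than r. The proofs rest on an exact description of the 2-adic position of the zeros by the 2-core tower of the partition. Finally, we show that for every partition λ all zeros satisfy |Re z| ≤ 2√λ₁ and |Im z| ≤ 2√ℓ(λ).

## 1. Introduction

Define the Hermite polynomials by $\sum_n \mathrm{He}_n(x)t^n/n!=\exp(xt-t^2/2)$. A set $S$ of $r$ nonnegative integers is the *degree set* $\{\lambda_i+r-i\}$ of a partition $\lambda$ with at most $r$ parts. Let $W_S=\mathrm{He}_\lambda$ be the monic multiple of the Wronskian of the $\mathrm{He}_n$, $n\in S$. It has degree $|\lambda|$. By the Jacobi–Trudi formula it is a specialised Schur function,
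$$\mathrm{He}_\lambda(x)=H(\lambda)\,s_\lambda(p_1=x,\ p_2=-1,\ p_3=p_4=\dots=0),\tag{1}$$
where the $p_k$ are the power sums and $H(\lambda)$ is the product of the hook lengths. In particular $\mathrm{He}_\lambda$ is even or odd, and $\mathrm{He}_{\lambda'}(x)=i^{-|\lambda|}\mathrm{He}_\lambda(ix)$.

The zeros of these polynomials are the poles of the monodromy-free Schrödinger potentials of quadratic growth [17]. We study their multiplicities and their location.

### Multiplicities

Veselov conjectured in the 1990s that all nonzero zeros of $\mathrm{He}_\lambda$ are simple [6, Conjecture 1]. The conjecture is open [7, 20]. It is known for special families:

- $r=2$ (García-Ferrero and Gómez-Ullate [9]);
- consecutive degrees (Durán [5]);
- the Okamoto polynomials (see [8]);
- $\lambda=(n,k,k-1,\dots,1)$ (Grosu and Grosu [11]);
- progressions $\{c,c+4,c+8,\dots\}$ with $c<4$ (Wu and Zhang [20]).

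For each $r\ge3$ these families have density zero. The only bound in terms of $r$ that I know for the multiplicity is the elementary $r(r+1)/2$.

**Theorem A.** *Let $S$ be a uniformly random $r$-subset of $\{0,\dots,r+m-1\}$. Equivalently, let $\lambda$ be a uniformly random partition in an $r\times m$ box.*

1. *The probability that $W_S$ has a multiple nonzero zero is at most*
$$\frac{3\,r^{3/2}\log_2(r+m)}{m}.$$
2. *The expected number of multiple nonzero zeros, counted with multiplicity, is at most $5r^{3/2}$. The expected number of all nonzero zeros is at least $rm/2-r$.*

Thus the conjecture holds with probability tending to 1 as $m\to\infty$, uniformly for $r\le m^{2/3-\varepsilon}$. Since conjugation lets us assume $r\le m$, part 2 shows that in large boxes of every shape almost all zeros are simple.

**Theorem B.** *Every nonzero zero of a Wronskian of $r$ Hermite polynomials has multiplicity at most $r$. Veselov's conjecture holds in each of the following cases:*

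1. *$\lambda$ has at most three rows or at most three columns;*
2. *$\lambda$ is a hook or an 8-core;*
3. *$S=\{c,c+q,\dots,c+(r-1)q\}$, where $q$ is a power of 2 and $0\le c<q$.*

I do not prove the full conjecture, which remains open for $r=4$.

### Location

Grosu and Grosu [10] sought bounds of order $\sqrt{|\lambda|}$ for the zeros. They obtained such a bound for real and purely imaginary zeros. For two rows they proved $|z|<2(\sqrt e\,\lambda_2+\sqrt2)\sqrt{\lambda_1+1}$, and suggested that the truth is close to $2\sqrt{\lambda_1}$. Finer asymptotic results are known for special shapes, such as two rows [6] and rectangles [3].

**Theorem C.** *If $\lambda$ has $\ell$ nonzero parts, every zero of $\mathrm{He}_\lambda$ satisfies*
$$|\operatorname{Re}z|\le2\sqrt{\lambda_1},\qquad|\operatorname{Im}z|\le2\sqrt{\ell}.$$

Hence $|z|\le2\sqrt{\lambda_1+\ell}\le2\sqrt{|\lambda|+1}$, which settles both points raised in [10]. When $\lambda_1$ and $\ell$ are $O(\sqrt{|\lambda|})$, the bound is $O(|\lambda|^{1/4})$. Neither constant 2 can be lowered, because the largest zero of $\mathrm{He}_n$ is asymptotic to $2\sqrt n$.

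## 2. Orders of vanishing

Fix $z\in\mathbb C$. Let $V_S$ be the span of the $\mathrm{He}_n$, $n\in S$, and let $O$ be the set of orders of vanishing at $z$ of its nonzero elements. Then $|O|=r$, and $W_S$ vanishes at $z$ to order $\sum_{k\in O}k-\binom r2$.

The operator $\partial^2-x\partial$ preserves $V_S$. So $k\in O$ and $k\ge2$ imply $k-2\in O$. Thus $O$ consists of the first $a$ even and the first $b$ odd nonnegative integers, where $a+b=r$. Put
$$d=d_z(S)=\max(b-a,\ a-b-1)\ge0.$$
A direct calculation gives
$$\operatorname{ord}_zW_S=\binom{d+1}2,\qquad\min(\mathbb Z_{\ge0}\setminus O)=r-d,\qquad\max O=r+d-1.\tag{2}$$
Adding an element to $S$, or removing one, changes $b-a$ by $\pm1$. If $d\ge1$, it therefore changes $d$ by $\pm1$.

**Lemma 1.** *Let $d=d_z(S)\ge1$.*

1. *If $T$ is finite and disjoint from $S$, and $d_z(S\cup\{n\})=d+1$ for all $n\in T$, then $d_z(S\cup T)=d+|T|$.*
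2. *If $T\subseteq S$ and $d_z(S\setminus\{n\})=d+1$ for all $n\in T$, then $d_z(S\setminus T)=d+|T|$.*

*Proof.* (1) Put $g=r-d$. The jets $(f(z),\dots,f^{(g)}(z))$, $f\in V_S$, form a hyperplane $J\subset\mathbb C^{g+1}$. By (2), $d_z(S\cup T)=d+|T|$ if and only if $g$ is not an order of vanishing in $V_{S\cup T}$. This holds if and only if the jet of each $\mathrm{He}_n$, $n\in T$, lies in $J$. That is a condition on each $n$ separately.

(2) Up to scaling there is a unique $f\in V_S$ of order $r+d-1$. By (2), $d_z(S\setminus T)=d+|T|$ if and only if $f\in V_{S\setminus T}$. This says that the coefficient of $\mathrm{He}_n$ in $f$ vanishes for each $n\in T$, again a condition on each $n$ separately. ∎

## 3. The 2-adic position of the zeros

We use the standard theory of cores and quotients [12, §2.7]. The *$q$-quotient* of $\lambda$ consists of the partitions $\lambda^{(c)}$, $0\le c<q$, with degree sets $\{k:c+qk\in S\}$. Their total size is the *$q$-weight*. Replacing each of these sets by an initial segment of the same size gives the *$q$-core*. So $\lambda$ is a $q$-core exactly when $n\in S$ and $n\ge q$ imply $n-q\in S$.

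Let $w_l$ be the $2^l$-weight of $\lambda$, so that $w_0=|\lambda|$, and put
$$\alpha_l=w_l-2w_{l+1}.$$
This is the total size of the 2-cores of the components of the $2^l$-quotient, that is, the size of row $l$ of the 2-core tower. We have $\sum_l2^l\alpha_l=|\lambda|$.

For $j\ge1$, let $\beta_j$ be the number of components of the $2^{j-1}$-quotient whose 4-core is not a 2-core. Such components are nonempty, so
$$\beta_j\le\min(r,2^{j-1}).\tag{3}$$

Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_2$, and let $v$ be the valuation with $v(2)=1$. Say that $z$ has *level* $j$ if $v(z^4+1)=2-2^{1-j}$.

**Theorem D.** *Every nonzero zero of $\mathrm{He}_\lambda$ has some level $j\ge1$. There are exactly $2^j\alpha_j$ zeros of level $j$, counted with multiplicity. If $z$ is one of them, then:*

1. *there are at least $2^j$ distinct zeros $z'$ of level $j$ with $z'^2$ conjugate to $z^2$ over $\mathbb Q$;*
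2. *the multiplicity of $z$ is at most $\beta_j$;*
3. *$z$ is simple if $\beta_j\le3$.*

Newton polygons of $\mathrm{He}_\lambda$ at odd primes were used in [11]. The numbers $\alpha_j$ are those in Macdonald's formula for the valuation of a character degree [13].

### 3.1. Schur functions in Witt coordinates

Let $a_0,a_1,\dots$ be indeterminates. Specialise
$$p_{2^k}=\sum_{h=0}^k2^ha_h^{2^{k-h}},\qquad p_n=0\quad\text{if $n$ is not a power of 2}.\tag{4}$$
The complete symmetric functions then have generating series $\prod_k\mathrm{AH}(a_kt^{2^k})$, where $\mathrm{AH}(t)=\exp\sum_{h\ge0}t^{2^h}/2^h$ is the Artin–Hasse series. This series has coefficients in $\mathbb Z_2$. So $s_\lambda$ becomes a polynomial $s_\lambda[a_0,a_1,\dots]$ over $\mathbb Z_2$.

For a monomial $\prod a_k^{e_k}$, put $\deg_l=\sum_{k\ge l}2^{k-l}e_k$. Then $e_k=\deg_k-2\deg_{k+1}$. Every monomial of $s_\lambda$ has $\deg_0=|\lambda|$.

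**Lemma 2.** *Every monomial of $s_\lambda$ has $\deg_l\le w_l$. The sum of the terms with $\deg_l=w_l$ is*
$$\pm\,s_\kappa[a_0,\dots,a_{l-1}]\prod_cs_{\lambda^{(c)}}[a_l,a_{l+1},\dots],\tag{5}$$
*where $\kappa$ and $(\lambda^{(c)})$ are the $2^l$-core and $2^l$-quotient. The* extreme monomial *$\prod a_k^{\alpha_k}$, which has $\deg_l=w_l$ for all $l$, has a unit coefficient.*

*Proof.* Put $q=2^l$. Give $p_{qn}$ degree $n$ and all other power sums degree 0. The operator $qn\,\partial/\partial p_{qn}$ removes rim hooks of length $qn$ from $\lambda$, that is, rim hooks of length $n$ from the quotient. The resulting classical form of the Murnaghan–Nakayama rule ([12, §2.7], [14, I.5, Ex. 24]) says that $s_\lambda$ has degree $w_l$, with top part
$$\pm s_\kappa\prod_cs_{\lambda^{(c)}}(p_n\mapsto p_{qn}/q).$$

In (4), $p_{2^k}$ has $\deg_l=0$ for $k<l$. For $k\ge l$ it has $\deg_l=2^{k-l}$, and its top part is $q$ times the expression for $p_{2^{k-l}}$ in the variables $a_l,a_{l+1},\dots$. This gives the degree bound and (5).

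For the last assertion, use (5) with $l=1$ and induct on $|\lambda|$. A 2-core $\kappa$ has $s_\kappa=a_0^{|\kappa|}/H(\kappa)$, and $H(\kappa)$ is odd. ∎

For a 4-core $\kappa$, the polynomial $s_\kappa$ involves only $a_0$ and $a_1$. Put $\theta_\kappa(\omega)=s_\kappa[1,\omega]$. It has degree $w_1(\kappa)$ and a unit leading coefficient.

**Lemma 3.** *For every 4-core $\kappa$, the reduction of $\theta_\kappa$ modulo 2 has no multiple root.*

*Proof.* Let $S$ be a degree set of $\kappa$, of size $r\ge1$. Put $R=\mathbb Z_2[\omega]$ and
$$\mathcal H=\mathrm{AH}(t)\,\mathrm{AH}(\omega t^2)=\sum h_nt^n.$$
Here $p_1=1$ and $p_2=1+2\omega$. Let $M_0$ and $M_1$ be the minors of $(h_{n-k})_{n\in S,\,k\ge0}$ with columns $\{0,\dots,r-1\}$ and $\{0,\dots,r-2,r\}$.

We have $\theta_\kappa=\pm M_0$ and $\partial s_\kappa/\partial p_1=\pm M_1$. Euler's identity for the homogeneous polynomial $s_\kappa$ gives
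$$|\kappa|\,\theta_\kappa=\pm M_1+p_2\,\theta_\kappa'.$$
It therefore suffices to show that $M_0$ and $M_1$ have no common root in $\overline{\mathbb F}_2$.

Define linear forms on $R[t]$ by $\phi_n(f)=[t^n](f\mathcal H)$, and let $\Lambda$ be the $R$-span of those with $n\in S$. The matrix $(\phi_n(t^k))_{n,k\in S}$ is unitriangular. Hence an $R$-valued form $\phi$ with $2\phi\in\Lambda$ lies in $\Lambda$.

Since $\kappa$ is a 4-core, $\Lambda$ is stable under composition with multiplication by $t^4$. Also $t\mathcal H'/\mathcal H$ equals $t+p_2t^2$ plus a series in $t^4$. Taking the coefficient of $t^n$ in $t(f\mathcal H)'$ shows that $\Lambda$ is stable under composition with
$$D=t\partial_t+t+p_2t^2.$$
Now
$$(D^2-D-p_2^2t^4)\,t^k=k(k-1)t^k+2kt^{k+1}+\bigl(1+(2k+1)p_2\bigr)t^{k+2}+2p_2t^{k+3},$$
and every coefficient lies in $2R$. So $D_3=\frac12(D^2-D-p_2^2t^4)$ acts on $R[t]$, and $\Lambda$ is stable under composition with $D_3$ too.

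Reduce modulo 2 and give $\omega$ any value in $\overline{\mathbb F}_2$. The common kernel of the $\phi_n$, $n\in S$, has codimension $r$ in $\overline{\mathbb F}_2[t]$. Let $\Gamma$ be the set of degrees of its nonzero elements. The complement $C$ of $\Gamma$ has $r$ elements. The minor with columns $C$ is nonzero, since no nonzero element of the kernel is supported on $C$.

The operators $D$ and $D_3$ preserve the kernel and raise degrees by exactly 2 and 3. So $\Gamma$ contains every integer $\ge\min\Gamma+2$. Hence $C$ is $\{0,\dots,r-1\}$ or $\{0,\dots,r-2,r\}$. ∎

### 3.2. The Hermite specialisation

Put $\varpi=1+i$ and change variable by
$$\sqrt2\,x=\varpi+2y.$$
By (1) and homogeneity, $\mathrm{He}_\lambda(x)$ is a nonzero constant multiple of
$$F(y)=s_\lambda(p_1=\varpi+2y,\ p_2=-2,\ p_3=\dots=0)=s_\lambda[b_0(y),b_1(y),\dots],$$
where the polynomials $b_k$ are obtained by solving (4) for the $a_k$.

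**Lemma 4.** *We have $b_k=\varpi+2f_k$, where $f_k\in\mathbb Z_2[i][y]$ has degree $2^k$ and a unit leading coefficient.*

*Proof.* This is clear for $k=0$. Whenever it holds for $k$, we have $b_k^2=2(i+2g_k)$ with $g_k=\varpi f_k+f_k^2$. Thus $b_1=-1-i-2g_0$ has the required form. For $k\ge2$,
$$b_k=-\sum_{h=1}^k2^{-h}b_{k-h}^{2^h}=-\sum_{h=1}^k2^{2^{h-1}-h}(i+2g_{k-h})^{2^{h-1}}.$$
Modulo 2 the summands are $i,-1,0,0,\dots$, so $b_k\equiv1-i\equiv\varpi$. Each summand has degree $2^k$, with leading coefficient of valuation $2^h-h$. This valuation is 1 for $h=1$ and larger otherwise. ∎

### 3.3. Proof of Theorem D

Fix $j\ge1$ and put
$$N=2^j,\qquad X=\{y\in\overline{\mathbb Q}_2:\ v(b_j(y))\ge1\}.$$
As a polynomial preimage of a closed disc, $X$ is a finite disjoint union of closed discs. The polynomial $b_j/2$ maps each of them onto the closed unit disc.

By Lemma 4, $v(b_k-\varpi)=1+2^kv(y)$ when $v(y)<0$, and $v(b_k-\varpi)\ge1$ otherwise. On $X$ we have $v(b_j-\varpi)=1/2$. It follows that, on $X$,
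$$v(y)=-\frac1{2N},\qquad v(b_k-\varpi)>\frac12\ \ (k<j),\qquad v(b_k)=1-2^{k-j-1}\ \ (k>j).\tag{6}$$
Since $x^2-i=2y(\varpi+y)$, both $x^2-i$ and $x^2+i$ have valuation $1-2^{-j}$. So points of $X$ correspond to points $x$ of level $j$.

**Step 1: the dominant terms of $F$ on $X$.** Put $\omega_l=b_l/b_{l-1}^2$ and $\tilde\omega=b_{j+1}/b_{j-1}^4$. Each monomial of $F$ can be written as
$$\prod_kb_k^{e_k}=b_0^{|\lambda|}\ \omega_j^{e_j}\ \tilde\omega^{\deg_{j+1}}\prod_{l\ge1,\ l\ne j,j+1}\omega_l^{\deg_l}.$$
By (6), on $X$ we have $v(\tilde\omega)=-2$, $v(\omega_l)=-1/2$ for $l<j$, and $v(\omega_l)=-1$ for $l>j+1$. Also $\omega_j$ is integral and has the same residue as $b_j/2$. Put
$$U=b_0^{|\lambda|}\,\tilde\omega^{w_{j+1}}\prod_{l\ge1,\ l\ne j,j+1}\omega_l^{w_l}.$$
The degree bounds of Lemma 2 give
$$v\bigl(F/U-\Theta(b_j/2)\bigr)>0\quad\text{on }X.\tag{7}$$
Here $\Theta(\omega)$ is obtained by keeping the terms of $s_\lambda$ with $\deg_l=w_l$ for all $l\ne j$, and replacing each monomial by $\omega^{e_j}$.

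To compute $\Theta$, apply (5) with $l=j-1$. Then apply it with $l=2$ to each component $\lambda^{(c)}$ of the $2^{j-1}$-quotient. The terms with $\deg_{j-1}$ and $\deg_{j+1}$ maximal sum to
$$\pm s_\kappa[a_0,\dots,a_{j-2}]\cdot\prod_cs_{\kappa_c}[a_{j-1},a_j]\cdot\prod_\mu s_\mu[a_{j+1},\dots],$$
where $\kappa_c$ is the 4-core of $\lambda^{(c)}$ and $\mu$ runs over the 4-quotients of the $\lambda^{(c)}$. The middle factor is homogeneous for every $\deg_l$ with $l\ne j$. So the remaining conditions select the extreme monomials of the outer factors, and
$$\Theta=\text{unit}\cdot\prod_c\theta_{\kappa_c}.$$
This polynomial has degree $\sum_cw_1(\kappa_c)=\alpha_j$, a unit leading coefficient, and $\beta_j$ nonconstant factors. By Lemma 3, every root of its reduction $\overline\Theta$ has multiplicity at most $\beta_j$.

**Step 2: counting zeros.** Take one of the discs of $X$ and rescale it to the unit disc. The function $U$ has no zeros or poles there. So there is a constant $U_0$ with $v(U/U_0-1)>0$ on the disc. By (7), the polynomials $F/U_0$ and $\Theta(b_j/2)$ have the same nonzero reduction. They therefore have equally many zeros in each residue class of the disc.

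For $\gamma\in\overline{\mathbb F}_2$, let $X_\gamma\subset X$ be the set where $b_j/2$ has residue $\gamma$. It is a union of such residue classes. As $\deg b_j=N$, we obtain, counting with multiplicity,
$$\#\{\text{zeros of }F\text{ in }X_\gamma\}=N\operatorname{ord}_\gamma\overline\Theta\le N\beta_j.\tag{8}$$

Summing over $\gamma$ gives exactly $2^j\alpha_j$ zeros in $X$. Summing over $j\ge1$ gives $|\lambda|-\alpha_0$ nonzero zeros of $\mathrm{He}_\lambda$. Since $s_\lambda$ has degree at most $w_1$ in $p_2$, (1) shows that $x^{\alpha_0}$ divides $\mathrm{He}_\lambda$. All zeros are now accounted for, which proves the first two assertions of the theorem.

**Step 3: parts 1 and 2.** Let $K$ be the maximal unramified extension of $\mathbb Q_2(i)$. Its value group is $\frac12\mathbb Z$ and its residue field is $\overline{\mathbb F}_2$. Let $y_0\in X_\gamma$ correspond to $z$. By (6), $[K(y_0):K]\ge N$.

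All conjugates of $y_0$ over $K$ lie in $X_\gamma$ and are zeros of $F$ of the same multiplicity. So (8) gives part 2. Since $z^2=(\varpi+2y_0)^2/2$, these conjugates also give part 1.

**Step 4: part 3.** Suppose that $\beta_j\le3$ and that $z$ is not simple. By (2) and part 2, its multiplicity is 3. By (8), $y_0$ has degree exactly $N$ over $K$, and its conjugates are the only zeros of $F$ in $X_\gamma$.

The potential $x^2/4-2(\log W_S)''$ is monodromy-free [17]. We use the criterion of Duistermaat and Grünbaum [4]: at a pole with leading term $d(d+1)(x-z)^{-2}$, the coefficients of $(x-z)^{2k-1}$ in such a potential vanish for $0\le k\le d$. Here $d=2$, and the coefficient of $(x-z)^3$ gives
$$\sum_{\zeta\ne z}\frac{\operatorname{ord}_\zeta W_S}{(z-\zeta)^5}=0.$$
Since $v(z)=0$, the term $\zeta=-z$ has valuation $-5$. So there is a zero $\zeta\ne\pm z$ with $v(z-\zeta)\ge1$.

The points $z,-z,\zeta$ give three distinct zeros $y'$ of $F$ with $v(y'-y_0)\ge1/2$. All three lie in $X_\gamma$, because Lemma 4 gives
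$$v\bigl(f_j(y')-f_j(y_0)\bigr)\ge\frac12-\frac{N-1}{2N}>0.$$
They are therefore roots of the minimal polynomial $g=\sum_{n=0}^N\gamma_ny^n$ of $y_0$ over $K$. Thus
$$g(y_0(1+t))=\sum_kc_kt^k,\qquad c_k=\sum_n\binom nk\gamma_ny_0^n,$$
has three roots with $v(t)\ge\rho$, where $\rho=\frac12+\frac1{2N}$.

The valuations of $y_0,\dots,y_0^N$ are distinct modulo $\frac12\mathbb Z$. So for $k\ge1$, $v(c_k)$ is the least valuation of a summand. In particular $c_2\ne0$. The identity $\binom nk\binom k2=\binom n2\binom{n-2}{k-2}$ now gives, for $k\ge3$,
$$v(c_k)\ge v(c_2)-v\!\left(\tbinom k2\right)\ge v(c_2)-\frac{k-2}2.$$
Hence $v(c_k)+k\rho>v(c_2)+2\rho$ for all $k\ge3$. The Newton polygon then allows at most two roots with $v(t)\ge\rho$, a contradiction. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem B.** The multiplicity bound and the case of three rows follow from Theorem D and (3). Conjugation gives the case of three columns. In the remaining cases we check that $\beta_j\le2$ for all $j$.

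- A hook has degree set $\{1,\dots,r-1,n\}$. In any quotient, only the components indexed by the residues of $0$ and $n$ can be nonempty.
- For an 8-core, $\alpha_j=0$ and hence $\beta_j=0$ for $j\ge3$. For $j\le2$, use (3).
- The progression meets just one residue class modulo $2^{j-1}$ when $2^{j-1}\le q$. When $2^{j-1}>q$, all components of the quotient are empty. ∎

**Proof of Theorem A.** A multiple zero survives the deletion of any function from the Wronskian. The analogous fact for principal minors is the starting point of Tao and Vu's work on simple spectra [19]. We combine it with the multiplicity bound.

Put $L=r+m$. Fix $z\ne0$, and let $P_k(z,d)$ be the proportion of $k$-subsets of $\{0,\dots,L-1\}$ with $d_z=d$. For $d\ge2$, count the pairs $S'\subset S$ with
$$|S|=r,\quad|S'|=r-1,\quad d_z(S)=d,\quad d_z(S')=d-1.$$

Given $S$, suppose that exactly $k$ single deletions raise $d_z$. Lemma 1 and Theorem B give $\binom{d+k+1}2\le r-k$, so $k\le r/2$. Thus $S$ belongs to at least $r/2$ pairs.

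Given $S'$, suppose that exactly $k$ single additions raise $d_z$. The same results give $\binom{k+2}2\le r-1+k$, so $k\le\sqrt{2r}$. Thus $S'$ belongs to at most $\sqrt{2r}$ pairs.

Since $\binom L{r-1}/\binom Lr=r/(m+1)$, we conclude that
$$P_r(z,d)\le\eta\,P_{r-1}(z,d-1)\quad(d\ge2),\qquad\eta=\frac{\sqrt{8r}}{m+1}.\tag{9}$$

Next we show that a random $k$-subset satisfies
$$\mathbb E\,\alpha_j\le k\qquad(j\ge0).\tag{10}$$
The 2-core of a partition has size $\delta(\delta+1)/2\le\delta^2$, where $\delta$ is the number of odd elements of its degree set minus the number of even ones (see [1]). So $\alpha_j\le\sum_c\delta_c^2$. Here $\delta_c$ is an alternating sum of the membership indicators of the $L_c$ integers in $[0,L)$ congruent to $c$ modulo $2^j$.

The sum $\sigma_c$ of the signs satisfies $\sigma_c^2\le L_c$. Therefore
$$\mathbb E\,\delta_c^2=L_c\frac kL+(\sigma_c^2-L_c)\frac{k(k-1)}{L(L-1)}\le L_c\frac kL.$$
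Summing over $c$ gives (10). Also $\alpha_j=0$ when $2^j\ge L$.

*Part 1.* Call nonzero algebraic numbers equivalent if their squares are conjugate over $\mathbb Q$. The number $d_z(S)$ depends only on the class of $z$. By Theorem D, the nonzero zeros of a Wronskian fall into at most $\sum_{j\ge1}\alpha_j$ classes. Summing (9) over $d$ and over one representative $z$ of each class, and using (10), bounds the probability of a multiple nonzero zero by
$$\eta\sum_{z}\sum_{d\ge1}P_{r-1}(z,d)\le\eta\,(r-1)\log_2L\le\frac{3r^{3/2}\log_2L}m.$$

*Part 2.* For $d\ge2$ we have $\binom{d+1}2\le3\binom d2$. A random $(r-1)$-subset gives a Wronskian of mean degree $(r-1)(m+1)/2$. Summing (9) over all $z\ne0$ gives
$$\sum_z\sum_{d\ge2}\binom{d+1}2P_r(z,d)\le3\eta\,\frac{(r-1)(m+1)}2\le5r^{3/2}.$$
The mean number of nonzero zeros is $rm/2-\mathbb E\alpha_0$, which is at least $rm/2-r$ by (10). ∎

## 5. Proof of Theorem C

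We obtain $\mathrm{He}_\lambda$ by running a heat flow on a polynomial of a matrix variable, and we control the logarithmic gradient along the flow. The argument is in the spirit of the barrier method [16]. The use of resolvent bounds on a matrix half-plane was suggested by Rivasseau's loop vertex expansion [18].

Let $E_1,\dots,E_{\ell^2}$ be an orthonormal basis of the Hermitian $\ell\times\ell$ matrices for the form $\operatorname{tr}(XY)$. Let $G=\sum g_kE_k$, where the $g_k$ are independent standard Gaussians. Write $\partial_k$ for the derivative in the direction $E_k$, and $\Delta=\sum\partial_k^2$. For a polynomial $F$ in the entries of a complex matrix $A$, put
$$Q_tF(A)=\mathbb E\,F(A+i\sqrt t\,G)=e^{-t\Delta/2}F(A),\qquad u_F=\sum_k\frac{\partial_kF}F\,E_k.$$
Let $\|\cdot\|$ be the operator norm, and let $T_a=\{A:(A+A^*)/2\succeq aI\}$. Write $A_{[k]}$ for the leading $k\times k$ block of $A$, and set
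$$P(A)=\prod_{j=1}^{\lambda_1}\det A_{[\lambda_j']}.$$
For rectangular $\lambda$, the next identity is familiar from random matrix theory [2].

**Lemma 5.** $Q_1P(xI)=\mathrm{He}_\lambda(x)$.

*Proof.* The polynomial $P$ is the diagonal matrix coefficient of a unit highest weight vector in the irreducible representation of $GL_\ell$ indexed by $\lambda$. By Schur's lemma, its average over unitary conjugation is a constant multiple of the character $s_\lambda(A)$. The law of $G$ is unitarily invariant, so $Q_1P(xI)$ is a multiple of $\mathbb E\,s_\lambda(xI+iG)$.

The eigenvalues $t_1,\dots,t_\ell$ of $G$ have density proportional to $V(t)^2\prod e^{-t_a^2/2}$, where $V(t)=\det[\mathrm{He}_k(t_a)]$ is the Vandermonde determinant [15]. Let $S$ be the degree set of $\lambda$ of size $\ell$, and let $g$ be a standard Gaussian. By the bialternant formula and Andréief's identity, the expectation is a multiple of
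$$\det\bigl[\mathbb E\,(x+ig)^n\,\mathrm{He}_k(g)\bigr]_{n\in S,\ 0\le k<\ell}=\det\bigl[i^k\,\mathrm{He}_n^{(k)}(x)\bigr].$$
The equality uses Gaussian integration by parts and $\mathrm{He}_n(x)=\mathbb E(x+ig)^n$. Both sides of the lemma are monic, so they are equal. ∎

**Lemma 6.** *Suppose that a polynomial $F$ has no zeros on $T_a$ and that $\|u_F\|\le b$ there. Then $Q_1F$ has no zeros on $T_{a+c}$ for any $c>b$.*

*Proof.* Fix $c$, $\ell$ and a degree bound $n$. All implied constants depend only on these three numbers. We first take one small time step, for any $F$ of degree at most $n$ that satisfies the hypothesis with $b\le c$. Write $u=u_F=\sum u_kE_k$.

The set $T_a$ is invariant under adding $iY$ with $Y$ Hermitian. So for $A\in T_a$ and $\|Y\|\le1$,
$$|F(A+iY)/F(A)|\le e^{\ell c}.$$
The supremum over such $Y$ is a norm on polynomials of degree at most $n$. Hence every partial derivative of $F$, divided by $F$, is $O(1)$ on $T_a$. The derivatives of $u$ of order at most 3 are therefore $O(1)$ as well.

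It follows that $Q_\varepsilon F/F=1-\frac\varepsilon2\Delta F/F+O(\varepsilon^2)$ on $T_a$, and the first derivatives of the error are also $O(\varepsilon^2)$. So $Q_\varepsilon F$ has no zeros on $T_a$ when $\varepsilon\le\varepsilon_0(c,\ell,n)$. Using $\Delta F/F=\sum_k(\partial_ku_k+u_k^2)$ and $\partial_ju_k=\partial_ku_j$, we get
$$u_{Q_\varepsilon F}=u-\frac\varepsilon2\Delta u-\varepsilon\sum_ku_k\,\partial_ku+O(\varepsilon^2).\tag{11}$$

Now let $A\in T_{a+c\varepsilon}$. For every value of $G$, the matrix $A-\varepsilon u(A)+i\sqrt\varepsilon\,G$ lies in the convex set $T_a$. Taylor's formula and (11) give
$$u_{Q_\varepsilon F}(A)=\mathbb E\,u\bigl(A-\varepsilon u(A)+i\sqrt\varepsilon\,G\bigr)+O(\varepsilon^{3/2}).$$
Thus $\|u_{Q_\varepsilon F}\|\le b+C\varepsilon^{3/2}$ on $T_{a+c\varepsilon}$, where $C=C(c,\ell,n)$.

Given $b<c$, choose $\varepsilon=1/k\le\varepsilon_0$ with $C\sqrt\varepsilon\le c-b$, and repeat this step $k$ times. The degree never increases and the gradient bound never exceeds $c$, so the same constants apply at each step. Since $Q_\varepsilon^k=Q_1$, the lemma follows. ∎

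If $A\in T_a$ with $a>0$, each block $A_{[k]}$ is invertible and $\|A_{[k]}^{-1}\|\le1/a$. So $P$ has no zeros on $T_a$, and
$$\|u_P(A)\|=\Bigl\|\sum_j\bigl(A_{[\lambda_j']}^{-1}\oplus0\bigr)\Bigr\|\le\frac{\lambda_1}a.$$
Take $a=b=\sqrt{\lambda_1}$. Lemmas 5 and 6 show that $\mathrm{He}_\lambda(x)\ne0$ for $\operatorname{Re}x>2\sqrt{\lambda_1}$. Parity gives the same for $\operatorname{Re}x<-2\sqrt{\lambda_1}$. Applying this to $\lambda'$ gives the bound on imaginary parts. ∎

## References

1. N. Bonneux, C. Dunning, M. Stevens, *Coefficients of Wronskian Hermite polynomials*, Stud. Appl. Math. 144 (2020); arXiv:1909.03874.
2. E. Brézin, S. Hikami, *Characteristic polynomials of random matrices*, Comm. Math. Phys. 214 (2000).
3. R. Buckingham, *Large-degree asymptotics of rational Painlevé-IV functions associated to generalized Hermite polynomials*, Int. Math. Res. Not. (2020).
4. J. J. Duistermaat, F. A. Grünbaum, *Differential equations in the spectral parameter*, Comm. Math. Phys. 103 (1986).
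5. A. J. Durán, *A proof of the Veselov conjecture for segments*, arXiv:2001.08464.
6. G. Felder, A. D. Hemery, A. P. Veselov, *Zeros of Wronskians of Hermite polynomials and Young diagrams*, Physica D 241 (2012); arXiv:1005.2695.
7. G. Felder, A. P. Veselov, *Harmonic locus and Calogero–Moser spaces*, arXiv:2404.18471.
8. S. Fukutani, K. Okamoto, H. Umemura, *Special polynomials and the Hirota bilinear relations of the second and the fourth Painlevé equations*, Nagoya Math. J. 159 (2000).
9. M. Á. García-Ferrero, D. Gómez-Ullate, *Oscillation theorems for the Wronskian of an arbitrary sequence of eigenfunctions of Schrödinger's equation*, Lett. Math. Phys. 105 (2015); arXiv:1408.0883.
10. C. Grosu, C. Grosu, *The expansion of Wronskian Hermite polynomials in the Hermite basis*, SIGMA 17 (2021), 003.
11. C. Grosu, C. Grosu, *The irreducibility of some Wronskian Hermite polynomials*, arXiv:2007.00065.
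12. G. James, A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.
13. I. G. Macdonald, *On the degrees of the irreducible representations of symmetric groups*, Bull. London Math. Soc. 3 (1971).
14. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
15. M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier, 2004.
16. A. Marcus, D. Spielman, N. Srivastava, *Interlacing families II*, Ann. of Math. 182 (2015).
17. A. A. Oblomkov, *Monodromy-free Schrödinger operators with quadratically increasing potentials*, Theoret. and Math. Phys. 121 (1999).
18. V. Rivasseau, *Constructive matrix theory*, JHEP 09 (2007), 008.
19. T. Tao, V. Vu, *Random matrices have simple spectrum*, Combinatorica 37 (2017).
20. C. Wu, G. Zhang, *Zeros of the generalized Wronskian–Hermite polynomials*, arXiv:2607.29027.
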